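\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ebar}{\overline{\varepsilon}}
\newcommand{\Lb}{L_{\bullet}}
\newcommand{\pib}{\pi_{\bullet}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Elementary Proofs for Periodic Benjamin-Ono]{Elementary Proofs of the Finite Gap and Small Dispersion Theorems for the Periodic Benjamin-Ono Equation}
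\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give short, self-contained proofs of Moll's two theorems on the dispersive action profiles of the periodic Benjamin-Ono equation. First, we show that multi-phase solutions are finite gap. A diagonal rescaling turns the Dobrokhotov-Krichever determinant into $\det(I-X)$ for a strict contraction $X$, and two rank one identities show that the entries of a single vector $(I-X)^{-1}p$ are eigenfunctions of the Lax operator. This replaces the theory of Baker-Akhiezer functions on singular curves by a calculation with $n\times n$ matrices. Second, we obtain the small dispersion limit for bounded data by exchanging two infima in an extremal problem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Results}\label{SECintro}

\noindent Let $\ebar>0$ and let $J$ be the Hilbert transform, $Je^{\ii kx}=-\ii\,\mathrm{sgn}(k)e^{\ii kx}$. The Benjamin-Ono equation
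\begin{equation}\label{BO}
\partial_t v+v\,\partial_x v=\tfrac{\ebar}{2}J[\partial_x^2v]
\end{equation}
for real $v$ of period $2\pi$ in $x$ has a hierarchy of conserved quantities due to Nazarov-Sklyanin \cite{NS}. Moll \cite{Moll1} encoded this hierarchy in a piecewise-linear function, the dispersive action profile, and determined it for multi-phase solutions and in the limit $\ebar\to0$. We reprove both theorems from the definitions, which we recall in \S[\ref{SECdefs}]. The theorems are stated in \S[\ref{SECfirst}] and \S[\ref{SECsecond}]. Earlier proofs and the sources of our tools are discussed in \S[\ref{SECcomments}].

\subsection{Nazarov-Sklyanin Hierarchy: Poles, Zeroes, and Dispersive Action Profiles}\label{SECdefs}

Write $\T=\R/2\pi\mathbb{Z}$, $D=-\ii\partial_x$, and $\avg{g}=\int_0^{2\pi}g\,\frac{dx}{2\pi}$. Let $\pib$ be the orthogonal projection of $L^2(\T)$ onto the Hardy space $H_\bullet$, the closed span of $\{e^{\ii hx}\}_{h\ge0}$.

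\begin{definition}\label{DEFlax}
For bounded real $v$ on $\T$, the Lax operator and the Nazarov-Sklyanin hierarchy are
\begin{equation}\label{Lax}
\Lb\psi=-\ebar D\psi+\pib(v\psi),\qquad
\Phi_0(u|v;\ebar)=\avg{(u-\Lb)^{-1}1},
\end{equation}
where $\Lb$ has domain $\mathcal{D}=\{\psi\in H_\bullet: D\psi\in L^2(\T)\}$.
\end{definition}

\noindent As a bounded symmetric perturbation of $-\ebar D$, the operator $\Lb$ is self-adjoint with compact resolvent, and $\Lb\le\|v\|_\infty$. Let $S_0^\up>S_1^\up>\cdots$ be the eigenvalues whose eigenspaces are not orthogonal to $1$. By the spectral theorem, for some $n_\star\in\{0,1,\ldots,\infty\}$,
\begin{equation}\label{Spectral}
\Phi_0(u|v;\ebar)=\sum_{i=0}^{n_\star}\frac{\tau_i}{u-S_i^\up},\qquad
\tau_i>0,\qquad \sum_i\tau_i=1,\qquad \sum_i\tau_iS_i^\up=\avg{v}.
\end{equation}
On each interval $(S_i^\up,S_{i-1}^\up)$ this function decreases from $+\infty$ to $-\infty$, so it has one zero $S_i^\dn$ there. It has no other zeroes.

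\begin{definition}\label{DEFprofile}
The dispersive action profile $f(c|v;\ebar)$ is the continuous function of $c\in\R$ with slopes $\pm1$, local minima at the $S_i^\up$, and local maxima at the $S_i^\dn$, which equals $c-\avg{v}$ for large $c$. Its gaps are the $n_\star$ intervals $(S_i^\up,S_i^\dn)$.
\end{definition}

\noindent By Lemma [\ref{LEMgaps}] below, the asymptote of $f$ at $-\infty$ is $\avg{v}-c$, as required in \cite{Moll1}.

\subsection{Statement of First Result: Multi-Phase Solutions have Prescribed Gaps}\label{SECfirst}

Fix $n\ge0$, phases $\vec\chi\in\R^n$, and real parameters $s_n^\up<s_n^\dn<\cdots<s_1^\up<s_1^\dn<s_0^\up$. We abbreviate
\[
a_i=s_{i-1}^\up,\qquad b_i=s_i^\dn,\qquad
\theta_i=\frac{a_i-b_i}{\ebar}\Big(x-\chi_i-\frac{a_i+b_i}{2}\,t\Big)\qquad(1\le i\le n).
\]
The bands $[b_i,a_i]$ are disjoint and lie to the right of $s_n^\up$. The solutions of (\ref{BO}) found by Satsuma-Ishimori \cite{SI} take the following form in Dobrokhotov-Krichever \cite{DK}.

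\begin{definition}\label{DEFmulti}
The multi-phase solution with parameters $\vec s,\vec\chi$ is
\begin{equation}\label{Multi}
v^{\vec s,\vec\chi}(x,t;\ebar)=s_n^\up-\sum_{i=1}^n(a_i-b_i)+2\ebar\,\im\partial_x\log\det M,
\end{equation}
where $M$ is the $n\times n$ matrix given by
\begin{equation}\label{MatrixM}
M_{ij}=\frac{-1+\delta_{ij}Z_ie^{\ii\theta_i}}{a_i-b_j},\qquad
Z_i=\Bigg(\frac{a_i-s_n^\up}{b_i-s_n^\up}\prod_{j\ne i}\frac{(b_i-b_j)(a_i-a_j)}{(a_i-b_j)(b_i-a_j)}\Bigg)^{1/2}.
\end{equation}
The Dobrokhotov-Krichever profile $f(c|\vec s)$ is defined as in \textnormal{Definition [\ref{DEFprofile}]}, with $s_i^\up$, $s_i^\dn$, and $s_n^\up+\sum_i(a_i-b_i)$ in place of $S_i^\up$, $S_i^\dn$, and $\avg{v}$.
\end{definition}

\noindent The sign of the last term of (\ref{Multi}) is misprinted in \cite{Moll1}, as we explain in \S[\ref{SECsign}].

\begin{theorem}\label{THMfinite}\textnormal{[Moll \cite[Theorem 1.3.3]{Moll1}]}
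Let $\ebar>0$, $\vec s$, $\vec\chi$, and $t$ be such that $v=v^{\vec s,\vec\chi}(x,t;\ebar)$ is $2\pi$-periodic in $x$. Then
\begin{equation}\label{Main}
\Phi_0(u|v;\ebar)=\frac{\prod_{i=1}^n(u-s_i^\dn)}{\prod_{i=0}^n(u-s_i^\up)}.
\end{equation}
Consequently $n_\star=n$, $S_i^\up=s_i^\up$, $S_i^\dn=s_i^\dn$, and $f(c|v;\ebar)=f(c|\vec s)$.
\end{theorem}

\subsection{Statement of Second Result: Small Dispersion Limits are Convex}\label{SECsecond}

\begin{definition}
For bounded real $v$ on $\T$, the convex action profile $f(c|v;0)$ is the convex function, equal to $|c-\avg{v}|$ for large $|c|$, for which $\frac12f''$ is the distribution of $v$ under $\frac{dx}{2\pi}$.
\end{definition}

\begin{theorem}\label{THMsmall}\textnormal{[Moll \cite[Theorem 1.4.3]{Moll1}]}
Let $v$ be a bounded real function on $\T$ which does not depend on $\ebar$. For every $u\in\C\setminus\R$,
\begin{equation}\label{Limit}
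\lim_{\ebar\downarrow0}\int_\R\log\Big[\frac1{u-c}\Big]\tfrac12f''(c|v;\ebar)\,dc
=\int_\R\log\Big[\frac1{u-c}\Big]\tfrac12f''(c|v;0)\,dc.
\end{equation}
\end{theorem}

\noindent Here $\log$ is the principal branch. If $n_\star=\infty$, the left integral is summed gap by gap, which amounts to integrating by parts once.

\subsection{Outline}
In \S[\ref{SECfinite}] we prove Theorem [\ref{THMfinite}] using partial fractions, matrix algebra, and a geometric series. In \S[\ref{SECsmall}], which is independent of \S[\ref{SECfinite}], we prove Theorem [\ref{THMsmall}] using the Cauchy-Schwarz inequality, Fej\'er means, and Vitali's theorem. No result of \cite{DK} or \cite{Moll1} is used, not even the fact that (\ref{Multi}) solves (\ref{BO}). In \S[\ref{SECcomments}] we compare with earlier work.

\section{Finite Gap Conditions from Two Rank One Identities}\label{SECfinite}

\noindent In this section we prove Theorem [\ref{THMfinite}]. Fix $t$. Adding $\sigma$ to each entry of $\vec s$ and $-\sigma t$ to each $\chi_i$ leaves $M$ unchanged and adds $\sigma$ to $v$ and to $\Lb$. We may therefore assume $s_n^\up=0$, so that $0<b_i<a_i$. If $n=0$, then $v=0$ and $\Phi_0=1/u$. For $n\ge1$, put
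\[
A=\diag(a_i),\qquad B=\diag(b_i),\qquad W=\diag\big(\sqrt{b_i/a_i}\;e^{\ii\theta_i}\big).
\]
These diagonal matrices satisfy
\begin{equation}\label{Wids}
\ebar DW=(A-B)W,\qquad WAW^*=B.
\end{equation}

\subsection{Multi-Phase Matrices: Reduction to an Orthogonal Matrix}

Define a column vector $p$ with positive entries by the partial fraction expansion
\begin{equation}\label{Partial}
r(u):=\prod_{i=1}^n\frac{u-b_i}{u-a_i}=1+\sum_{i=1}^n\frac{p_i^2}{u-a_i},\qquad
p_i^2=(a_i-b_i)\prod_{j\ne i}\frac{a_i-b_j}{a_i-a_j}.
\end{equation}
The residues are positive because the bands are disjoint.

\begin{lemma}\label{LEMorth}
There are a real orthogonal matrix $U$ and a number $C>0$, independent of $x$, with
\begin{equation}\label{Uids}
UBU^{\top}=A-pp^{\top},\qquad \overline{\det M}=C\,\frac{\det(I-UW)}{\det W}.
\end{equation}
\end{lemma}

\begin{itemize}
\item \textit{Proof:} Let $y_j=(A-b_j)^{-1}p$. The equation $r(b_j)=0$ says that $p^{\top}y_j=1$, so $(A-pp^{\top})y_j=b_jy_j$. As $A-pp^{\top}$ is symmetric and the $b_j$ are distinct, the matrix $U$ with columns $y_j/|y_j|$ is orthogonal and satisfies the first identity. Differentiating both expressions for $r$ gives
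\[
|y_i|^2=-r'(b_i)=\frac1{a_i-b_i}\prod_{j\ne i}\frac{b_i-b_j}{b_i-a_j}.
\]
By this and (\ref{Partial}), the definition of $Z_i$ reads $Z_i=\sqrt{a_i/b_i}\,(a_i-b_i)|y_i|/p_i$. Therefore
\[
\frac{p_i}{|y_j|}\,\overline{M_{ij}}=\delta_{ij}\sqrt{a_i/b_i}\;e^{-\ii\theta_i}-\frac{p_i}{(a_i-b_j)|y_j|}=(W^{-1}-U)_{ij}.
\]
Taking determinants gives the second identity. $\square$
\end{itemize}

\subsection{Lax Operators: Eigenfunctions from a Contraction}\label{SECeigen}

Set $X=UW$. Its operator norm is $\rho=\max_i\sqrt{b_i/a_i}<1$, so $\det M\neq0$ and we may define
\[
R=(I-X)^{-1}=\sum_{k\ge0}X^k,\qquad \varphi=Rp.
\]
Note that $XR=RX=R-I$. By (\ref{Uids}), the relations (\ref{Wids}) become two rank one identities:
\begin{align}
\ebar DX&=XA-AX+pp^{\top}X,\label{One}\\
pp^{\top}&=A-XAX^*.\label{Two}
\end{align}

\begin{proposition}\label{PROPkey}
For all $x\in\R$, the function $v=v^{\vec s,\vec\chi}$ satisfies
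\begin{align}
v&=p^{\top}\varphi+p^{\top}(R^*-I)p,\label{KeyV}\\
(v-\ebar D)\varphi&=A\varphi+A(R^*-I)p.\label{KeyPhi}
\end{align}
\end{proposition}

\begin{itemize}
\item \textit{Proof:} By (\ref{Wids}) and (\ref{Uids}), $\ebar D\log\det W=\tr(A-B)=p^{\top}p$. By (\ref{One}), since $R$ commutes with $X$,
\[
-\ebar D\log\det(I-X)=\tr(R\,\ebar DX)=\tr(Rpp^{\top}X)=p^{\top}(R-I)p.
\]
Formula (\ref{Multi}) says $v=-p^{\top}p-2\re\,\ebar D\log\overline{\det M}$, so (\ref{Uids}) gives
\[
v=p^{\top}p+2\re\,p^{\top}(R-I)p=p^{\top}(R+R^*-I)p,
\]
which is (\ref{KeyV}). From this formula, and from $\ebar DR=R(\ebar DX)R$ with (\ref{One}), we get
\begin{align*}
v\varphi&=Rpp^{\top}(R-I)p+Rpp^{\top}R^*p,\\
\ebar D\varphi&=Rpp^{\top}(R-I)p+RAp-A\varphi.
\end{align*}
Now write (\ref{Two}) as $pp^{\top}=A(I-X^*)+(I-X)AX^*$. It follows that
\begin{equation}\label{Split}
Rpp^{\top}R^*=RA+A(R^*-I).
\end{equation}
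Subtracting the two lines above and using (\ref{Split}) proves (\ref{KeyPhi}). $\square$
\end{itemize}

\subsection{Multi-Phase Solutions have Prescribed Gaps}\label{SECconclude}

It remains to apply $\pib$ to Proposition [\ref{PROPkey}]. Since only $v$, and not each $e^{\ii\theta_i}$, is assumed to be $2\pi$-periodic, we allow real frequencies. Let $\mathcal{A}$ be the algebra of sums $g=\sum_{\lambda\in\R}c_\lambda e^{\ii\lambda x}$ with $\sum|c_\lambda|(1+|\lambda|)^N<\infty$ for all $N$. The coefficient $c_\lambda$ is the mean of $ge^{-\ii\lambda x}$ over $\R$, so it is determined by $g$ and $|c_\lambda|\le\sup|g|$. The formulas $\avg{g}=c_0$ and $\pib g=\sum_{\lambda\ge0}c_\lambda e^{\ii\lambda x}$ extend the usual ones from $C^\infty(\T)$ to $\mathcal{A}$.

For $k\ge1$, each entry of $X^k$ is a homogeneous polynomial of degree $k$ in the $e^{\ii\theta_i}$ and is bounded by $\rho^k$. It has at most $(k+1)^n$ frequencies, all positive and of size $O(k)$. Thus the entries of $R$ lie in $\mathcal{A}$, the matrix $R-I$ has only positive frequencies, and $R^*-I$ has only negative ones. In particular $v\in\mathcal{A}$, and (\ref{Lax}) defines $\Lb$ on $\mathcal{A}$.

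\begin{itemize}
\item \textit{Proof of} Theorem [\ref{THMfinite}]: The projection $\pib$ fixes $\varphi$ and $D\varphi$, and it annihilates the last terms of (\ref{KeyV}) and (\ref{KeyPhi}). Hence
\begin{equation}\label{Eigen}
\Lb1=\sum_{i=1}^np_i\varphi_i,\qquad \Lb\varphi_i=a_i\varphi_i,\qquad \avg{\varphi_i}=p_i.
\end{equation}
It follows that $p_i\varphi_i=\prod_{j\ne i}\frac{\Lb-a_j}{a_i-a_j}\,\Lb1$. As $v$ is $2\pi$-periodic, so is the right side, and therefore $\varphi_i\in\mathcal{D}$. For $u\in\C\setminus\R$, (\ref{Eigen}) gives
\[
(u-\Lb)\Big(1+\sum_{i=1}^n\frac{p_i\varphi_i}{u-a_i}\Big)=u.
\]
Apply $(u-\Lb)^{-1}$ and take averages. By (\ref{Partial}),
\[
u\,\Phi_0(u|v;\ebar)=1+\sum_{i=1}^n\frac{p_i^2}{u-a_i}=\prod_{i=1}^n\frac{u-b_i}{u-a_i}.
\]
This is (\ref{Main}) for $s_n^\up=0$, so the two profiles have the same local extrema. They also have the same asymptote, because $\avg{v}=p^{\top}p=\sum_i(a_i-b_i)$ by (\ref{KeyV}). $\square$
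\end{itemize}

\section{Small Dispersion Limits from an Extremal Problem}\label{SECsmall}

\noindent In this section we prove Theorem [\ref{THMsmall}]. Fix a bounded real $v$, put $m=\|v\|_\infty$, and let $G$ be the union of the gaps of $f(c|v;\ebar)$. Since $\frac12f''=\delta_{S_0^\up}+\sum_{i\ge1}(\delta_{S_i^\up}-\delta_{S_i^\dn})$, the two integrals in (\ref{Limit}) are
\begin{equation}\label{Lambda}
\Lambda_{\ebar}(u)=-\log(u-S_0^\up)-\int_G\frac{dc}{u-c},\qquad
\Lambda_0(u)=-\avg{\log(u-v)}.
\end{equation}

\subsection{Dispersive Action Profiles: Product Formula and Total Gap Length}

\begin{lemma}\label{LEMgaps}
We have $|G|=S_0^\up-\avg{v}$, and $\Lambda_{\ebar}(u)=\log\Phi_0(u|v;\ebar)$ for real $u>m$.
\end{lemma}

\begin{itemize}
\item \textit{Proof:} A finite sum $\sum_i\tau_i/(u-S_i^\up)$ with positive weights of total mass $1$ is a ratio of monic polynomials, so it equals
\[
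\frac1{u-S_0^\up}\prod_{i\ge1}\frac{u-S_i^\dn}{u-S_i^\up}.
\]
Comparing coefficients of $u^{-2}$ gives $\sum_i\tau_iS_i^\up=S_0^\up-|G|$, and taking logarithms gives the second claim. If $n_\star=\infty$, apply this to the sum over $i\le N$ in (\ref{Spectral}) divided by $\sum_{i\le N}\tau_i$. The union $G_N$ of its gaps is the subset of $(S_N^\up,S_0^\up)$ where it is finite and positive. The omitted terms are positive on that interval and $S_N^\up\to-\infty$, so $G_N$ increases to $G$. Both claims follow by monotone convergence. $\square$
\end{itemize}

\subsection{Small Dispersion Limits are Convex}

\begin{proposition}\label{PROPinf}
For real $u>m$, as $\ebar\downarrow0$ the quantity $1/\Phi_0(u|v;\ebar)$ decreases to the geometric mean $\gamma=\exp\avg{\log(u-v)}$.
\end{proposition}

\begin{itemize}
\item \textit{Proof:} Put $g=\log(u-v)$ and $\Phi=(u-\Lb)^{-1}1$, and let $\psi$ range over the elements of $\mathcal{D}$ with $\avg{\psi}=1$. The Hermitian form $q(\psi_1,\psi_2)=\avg{\overline{\psi_1}\,(u-\Lb)\psi_2}$ is positive definite, with $q(\psi,\Phi)=1$ and $q(\Phi,\Phi)=\Phi_0$. By Cauchy-Schwarz, $q(\psi,\psi)\ge1/\Phi_0$, with equality at $\psi=\Phi/\Phi_0$. Thus
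\begin{equation}\label{Extremal}
\frac1{\Phi_0(u|v;\ebar)}=\min_\psi\Big(\ebar\,\avg{\overline\psi D\psi}+\avg{e^g|\psi|^2}\Big).
\end{equation}
Since $\avg{\overline\psi D\psi}\ge0$, the limit $\ebar\downarrow0$ is an infimum over $\ebar$. Exchanging the two infima shows that it equals $\inf_\psi\avg{e^g|\psi|^2}$.

To evaluate this, let $g_N$ be the Fej\'er means of $g$. They are uniformly bounded real trigonometric polynomials of average $\avg{g}$ which converge to $g$ almost everywhere. The functions $Q_N=\exp(\pib g_N-\avg{g})$ and $1/Q_N$ are entire in $e^{\ii x}$ with constant term $1$, and $e^{g_N}=\gamma|Q_N|^2$. By dominated convergence, every $\psi$ satisfies
\[
\avg{e^g|\psi|^2}=\lim_{N\to\infty}\gamma\avg{|Q_N\psi|^2}\ge\gamma,
\]
because $\avg{Q_N\psi}=1$. The choice $\psi=1/Q_N$ gives $\gamma\avg{e^{g-g_N}}$, which tends to $\gamma$. $\square$
\end{itemize}

\begin{itemize}
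\item \textit{Proof of} Theorem [\ref{THMsmall}]: By Lemma [\ref{LEMgaps}] and $\Lb\le m$, we have $|S_0^\up|\le m$, $|G|\le2m$, and $G\subset(-\infty,m]$ for every $\ebar$. The functions (\ref{Lambda}) are therefore holomorphic on the connected open set $\Omega=\C\setminus(-\infty,m]$, and locally bounded there uniformly in $\ebar$. By Lemma [\ref{LEMgaps}] and Proposition [\ref{PROPinf}], $\Lambda_{\ebar}\to\Lambda_0$ on $(m,\infty)$. By Vitali's theorem, $\Lambda_{\ebar}\to\Lambda_0$ locally uniformly on $\Omega$, which contains $\C\setminus\R$. $\square$
\end{itemize}

\section{Comments on Proofs and Comparison with Previous Results}\label{SECcomments}

\subsection{Comments on Earlier Proofs of the Finite Gap Theorem}

Moll's proof of Theorem [\ref{THMfinite}] identifies $(u-\Lb)^{-1}1$ with a Baker-Akhiezer function of Dobrokhotov-Krichever \cite{DK}. That identification is short, but it rests on four properties imported in \cite[Theorem 4.1.1]{Moll1}: analyticity in half-planes, asymptotics, periodicity, and a relation between the two branches. These come from the study in \cite{DK} of two non-stationary Schr\"odinger equations attached to a singular curve. Our last step, averaging an explicit solution of the resolvent equation, is the same as Moll's. The imported theory is replaced by Lemma [\ref{LEMorth}] and Proposition [\ref{PROPkey}]. In particular, the absence of zeroes of the determinant in a half-plane is now just the inequality $\|X\|<1$. For the separate argument usually given for this point, see Matsuno \cite[Proposition 2.2]{Matsuno}, who adapts it to a related equation.

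A second route is through G\'erard-Kappeler \cite[\S7]{GK}, who classify all finite gap potentials while constructing Birkhoff coordinates. The two descriptions are matched in \cite[\S9]{Moll2}. That route proves more, including a converse, but requires the spectral and inverse spectral theory of $\Lb$ for general $v$. It is the closest precedent for our argument. The inverse formula of \cite{GK} uses the resolvent of the adjoint shift operator, written in an eigenbasis of $\Lb$, and this suggested the vector $\varphi=(I-X)^{-1}p$. Our identities (\ref{One}) and (\ref{Two}) are $n\times n$ counterparts of their rank one relations for the shift. For the Calogero-Sutherland derivative NLS equation, Badreddine \cite{Badreddine} also builds finite gap potentials from a matrix of one-dimensional defect determined by the spectral data. The point of \S[\ref{SECfinite}] is that such a matrix can be read off from (\ref{MatrixM}) before anything is known about $\Lb$, and that the two identities alone yield the eigenfunctions.

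\subsection{Comments on the Linear Algebra}

Both matrix devices in \S[\ref{SECfinite}] are classical. A Cauchy matrix with interlacing nodes becomes orthogonal after diagonal rescaling, and then diagonalizes a rank one modification of a diagonal matrix; see Bunch-Nielsen-Sorensen \cite{BNS}, Gu-Eisenstat \cite{GE}, and Fasino \cite{Fasino}. Identity (\ref{Two}) is a Stein equation, and its consequence (\ref{Split}) is the standard way to split a rational spectral density in linear systems theory.

\subsection{Comments on the Small Dispersion Theorem}

Moll's proof of Theorem [\ref{THMsmall}] combines strong resolvent convergence, spectral shift functions, Kerov's Markov-Kre\u{\i}n correspondence, and Szeg\H{o}'s first theorem in a form for perturbation determinants. Restricting to real $u>m$ leaves only Szeg\H{o}'s extremal problem for a weight bounded above and below. Its solution in the second half of the proof of Proposition [\ref{PROPinf}] is the classical one; see Simon \cite{Simon}. Lemma [\ref{LEMgaps}] is also known \cite{GK,Moll1}, and we proved it to keep the argument self-contained. For finer eigenvalue asymptotics under stronger assumptions on $v$, see Gassot \cite{Gassot}.

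\subsection{Comments on Signs and Periodicity}\label{SECsign}

In \cite{Moll1}, formula (\ref{Multi}) is printed with $-2\ebar$ in place of $+2\ebar$. The minus sign belongs with the complex conjugate matrix. Indeed, the formula of \cite{DK} as recorded by Blackstone-Gassot-G\'erard-Miller \cite[\S1.2]{BGGM} has $-2\ebar$ and, after relabeling and rescaling time, the matrix $M^*$. It therefore agrees with (\ref{Multi}). The correction is necessary. With the printed sign, (\ref{KeyV}) shows that the average of $v$ would be $s_n^\up-3\sum_i(a_i-b_i)$, whereas the theorem requires $s_n^\up+\sum_i(a_i-b_i)$.

Finally, our proof recovers the periodicity condition in \cite[\S1.3]{Moll2}. If $v$ is $2\pi$-periodic, then so are $\varphi$ and $W\varphi=U^{\top}(\varphi-p)$. No $\varphi_i$ vanishes identically, since $\avg{\varphi_i}=p_i>0$. Hence each $e^{\ii\theta_i}$ is $2\pi$-periodic, and every band length $a_i-b_i$ is an integer multiple of $\ebar$.

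\end{document}
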